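# Exclusion Statistics of Hall Effect Skyrmions

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

We classify exactly the states of any number of hole-like skyrmions, of arbitrary sizes, in a quantum Hall ferromagnet on a sphere. A skyrmion with $J$ reversed spins lowers the spin by $\sigma_J=J+\nu/2$. We prove that the mutual exclusion parameter of two skyrmions is $2\min(\sigma_J,\sigma_{J'})$, so that the connection between spin and statistics holds for the integer part of the spin as well as the fractional part. For a Laughlin parent the classification exhausts the zero modes of the hard-core interaction. We obtain the skyrmion condensates in closed form and determine their total spin. The singlet condensates are powers of a resultant. The simplest coincides with Jain's singlet state, and for bosons each is the unique ground state of an explicit Hamiltonian.

More than thirty years ago it was recognized that the cheapest way to add charge to a quantum Hall ferromagnet can be to make a skyrmion [1]. Nayak and Wilczek [2] then argued that at filling $\nu=1/m$ a hole-like skyrmion with $J$ reversed spins lowers the spin by

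$$\sigma_J=J+\nu/2 . \qquad (1)$$

They sketched an argument that its statistical angle is $\pi\nu$ for every $J$. They also observed that a Laughlin liquid of such skyrmions, with exponent $2p$, has $S_z=0$ when $J=p$.

Later work has clarified parts of this picture. Yang and Sondhi [3] supported the value of the angle by a Berry phase calculation. MacDonald, Fertig and Brey [4] mapped the zero modes of the hard-core interaction to bosons, and solved the case of one skyrmion. Wójs, Hawrylak and Quinn [5] diagonalized small electron-hole systems, which are equivalent to skyrmions at $\nu=1$, and found that certain pair states are missing. Their numerical rule is that the relative angular momentum is at least $2\min(J,J')+1$ [6]. We know of no derivation of this rule for an arbitrary number of skyrmions, or at fractional filling.

Here we solve the many-skyrmion counting problem at every finite size. The result is that skyrmions obey Haldane's exclusion statistics [7], with matrix

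$$g_{JJ'}=\nu+2\min(J,J')=2\min(\sigma_J,\sigma_{J'}) . \qquad (2)$$

The angle proposed in [2] is $\pi g_{JJ}$ reduced modulo $2\pi$. The even integer lost in that reduction controls condensation. It requires $p\ge J$, and at $p=J$ it leaves a single state, which is an exact spin singlet.

## 1. Wave Functions and Amplitudes

We use the stereographic coordinate $z$ on the sphere. A lowest Landau level wave function at flux $N_\phi$ is then a polynomial of degree at most $N_\phi$ in each $z_k$. Write $\Delta(z)=\prod_{k<l}(z_k-z_l)$.

Let $\Psi_0$ be a nonzero, rotationally invariant wave function of $N$ spinless particles at flux $N/\nu-\mathcal S$, where $\mathcal S$ is the shift. Add $M\ge1$ flux quanta, and let $Z$ be the space of products $\Psi_0B$. Here $B$ is a state of $N$ spin-1/2 bosons, of degree at most $M$ in each coordinate.

For $\Psi_0=\Delta^m$ the space $Z$ consists of all wave functions that vanish to order $m$ when any two particles meet. It is therefore the full zero-energy space of the hard-core interaction [4]. For other parents it is the span of the textures defined below.

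The uniform ferromagnet at the new flux would have spin $S_0=\nu(N_\phi+\mathcal S)/2$, and

$$N=2S_0-\nu M . \qquad (1.1)$$

A state with $K$ reversed spins thus has $S_z=S_0-K-\nu M/2$, which for $M=1$ gives (1).

It suffices to study the subspaces $Z_K$ with $S=S_z=N/2-K$, for $0\le K\le N/2$. Subtracting the numbers of states at adjacent values of $S_z$, we find their dimension:

$$D(N,K,M)=h_{N-K}\,h_K-h_{N-K+1}\,h_{K-1},\qquad h_a=\binom{M+a}{M},\quad h_{-1}=0 . \qquad (1.2)$$

A symmetric tensor power is spanned by powers of vectors. Hence $Z$ is spanned by the textures [3,8]

$$\Phi(P,Q)=\Psi_0\prod_k\begin{pmatrix}P(z_k)\\ Q(z_k)\end{pmatrix},$$

where $P$ and $Q$ are polynomials of degree at most $M$. Fix any inner product on $Z$ for which spatial and spin rotations are unitary, for example the physical one. Then

$$F(P,Q)=\langle\Psi|\Phi(P,Q)\rangle \qquad (1.3)$$

is an antilinear bijection between states $\Psi\in Z$ and homogeneous polynomials of degree $N$ in the coefficients of $P$ and $Q$. We have $e^{tS^-}\Phi(P,Q)=\Phi(P,Q+tP)$. So $\Psi$ lies in $Z_K$ precisely when $F$ has degree $K$ in $Q$ and is unchanged by $Q\to Q+tP$.

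Skyrmions with centers $w_r$ and complex sizes $\lambda_r$ are described by [3]

$$P=\prod_{r=1}^M(z-w_r),\qquad Q=P\sum_{r=1}^M\frac{\lambda_r}{z-w_r} . \qquad (1.4)$$

To give the $r$th skyrmion $J_r$ reversed spins, take the coefficient of $\prod_r\lambda_r^{J_r}$ in $\Phi$ and project it onto $Z_K$, with $K=\sum_rJ_r$. Call the result $|\mathbf w,\mathbf J\rangle$. For $M=1$ this is the skyrmion of [2,4], projected onto definite total spin. The value $J_r=0$ describes a Laughlin quasihole.

For $\Psi\in Z_K$ we now have

$$F=\sum_{\mathbf J}\psi_{\mathbf J}(\mathbf w)\prod_r\lambda_r^{J_r},\qquad \psi_{\mathbf J}(\mathbf w)=\langle\Psi|\mathbf w,\mathbf J\rangle . \qquad (1.5)$$

The amplitudes $\psi_{\mathbf J}$ are polynomials, and are unchanged by simultaneous permutation of the $w_r$ and the $J_r$.

The states $|\mathbf w,\mathbf J\rangle$ span $Z_K$. Indeed, if all amplitudes vanish, then $F$ vanishes on the family (1.4). By partial fractions, rescaling and $Q\to Q+tP$, it vanishes for a dense set of $(P,Q)$, so $\Psi=0$.

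Next consider a rotation $z\to(az+b)/(\bar a-\bar bz)$, with $|a|^2+|b|^2=1$. It maps $P$ to $\prod_r(a+\bar bw_r)(z-w_r')$, where $w'=(\bar aw-b)/(a+\bar bw)$. It maps $Q/P$ to a constant plus

$$\sum_r\frac{\lambda_r\,(a+\bar bw_r)^{-2}}{z-w_r'} .$$

The constant does not affect $F$. The rotated state therefore has amplitudes

$$\prod_r(a+\bar bw_r)^{N-2J_r}\;\psi_{\mathbf J}(\mathbf w') . \qquad (1.6)$$

These must again be polynomials. It follows that $\psi_{\mathbf J}$ has degree at most $N-2J_r$ in $w_r$, and that the $r$th skyrmion carries orbital angular momentum $N/2-J_r$.

## 2. Spin and Exclusion

The states just constructed are overcomplete, because skyrmions can trade reversed spins. We need to decide which of them are independent.

By the *content* of a state $|\mathbf w,\mathbf J\rangle$ we mean the list $\mathbf J$, arranged in decreasing order. At fixed $K$ and $M$, order the contents lexicographically. Let $U_{\mathbf J}$ be the span of all states whose content is at least $\mathbf J$, and $U^+_{\mathbf J}$ the span of those whose content is strictly greater. Let $Z_{\mathbf J}$ be the orthogonal complement of $U^+_{\mathbf J}$ in $U_{\mathbf J}$. By (1.6) these spaces are rotationally invariant, and by construction $Z_K=\bigoplus_{\mathbf J}Z_{\mathbf J}$.

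Write $M_j$ for the number of skyrmions with $j$ reversed spins, and set

$$d_j=N-2\sum_{s=1}^M\min(j,J_s) . \qquad (2.1)$$

Note that $d_j\ge N-2K\ge0$. Our main result is the following.

*For all $N$, $M$, $K$ and $\mathbf J$, the map $\Psi\mapsto\psi_{\mathbf J}$ is a bijection from $Z_{\mathbf J}$ onto the polynomials*

$$\prod_{r<s}(w_r-w_s)^{2\min(J_r,J_s)}\;\chi(\mathbf w) , \qquad (2.2)$$

*where $\chi$ is symmetric among skyrmions of equal size, has degree at most $d_{J_r}$ in $w_r$, and is otherwise arbitrary.*

The map is one-to-one, since a vector of $U_{\mathbf J}$ that is orthogonal to $U^+_{\mathbf J}$ and to every $|\mathbf w,\mathbf J\rangle$ is zero. We shall establish the zeros in (2.2), and then show by counting that every $\chi$ occurs.

Let $\Psi\in Z_{\mathbf J}$. Choose any two skyrmions and label them 1 and 2, with $J_1\ge J_2=v$. Let $G$ be the coefficient of $\prod_{s>2}\lambda_s^{J_s}$ in (1.5). It is homogeneous of degree $J_1+J_2$ in $\lambda_1,\lambda_2$. A term in which either variable has exponent below $v$ belongs to a content greater than $\mathbf J$, so its amplitude vanishes. Thus $(\lambda_1\lambda_2)^v$ divides $G$.

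On the other hand, $\lambda_1$ and $\lambda_2$ enter (1.4) only through

$$\lambda_1(z-w_2)+\lambda_2(z-w_1)=x_0z-x_1 .$$

So $G$ belongs to the polynomial ring $\mathbb C[x_0,x_1,\mathbf w]$. This ring contains

$$y_1=x_0w_1-x_1=\lambda_1(w_1-w_2),\qquad y_2=x_0w_2-x_1=\lambda_2(w_2-w_1) .$$

Expressing $\lambda_1,\lambda_2$ through $y_1,y_2$, we see that $(y_1y_2)^v$ divides $G$ times some power of $w_1-w_2$, within this ring. But $y_1$ and $y_2$ are irreducible, and neither divides $w_1-w_2$. By unique factorization,

$$G=(y_1y_2)^v\,G'=(-\lambda_1\lambda_2)^v(w_1-w_2)^{2v}\,G' \qquad (2.3)$$

with $G'$ a polynomial in $x_0,x_1,\mathbf w$, and hence in the $\lambda$'s and $w$'s. In particular $(w_1-w_2)^{2v}$ divides $\psi_{\mathbf J}$.

The factors belonging to different pairs are coprime, so $\psi_{\mathbf J}$ has the form (2.2). Subtracting the degree of the prefactor from $N-2J_r$ gives the bound $d_{J_r}$. We have shown that

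$$\dim Z_{\mathbf J}\le\prod_j\binom{d_j+M_j}{M_j} . \qquad (2.4)$$

Let $W(N,K,M)$ be the sum of the right-hand side over all contents. If $W=D$, then every inequality (2.4) is an equality and we are done. We use induction on $K$. For $K=0$ both numbers equal $\binom{N+M}{N}$.

For $K\ge1$, sort the contents by the number $k$ of skyrmions with $J_r\ge1$. The $M-k$ quasiholes have $d_0=N$, and contribute $\binom{N+M-k}{N}$. Now remove one reversed spin from each of the $k$ others and replace $N$ by $N-2k$. By (2.1), the new $d_{j-1}$ equals the old $d_j$, and $N-2K$ is unchanged. Hence

$$W(N,K,M)=\sum_{k=1}^{\min(K,M)}\binom{N+M-k}{N}\,W(N-2k,K-k,k) . \qquad (2.5)$$

To compare this with $D$, take the coefficient of $x^M$ in Euler's transformation

$${}_2F_1(a+1,b+1;1;x)=(1-x)^{-a-b-1}\,{}_2F_1(-a,-b;1;x) .$$

For integers $a,b\ge0$ this gives

$$h_ah_b=\sum_{k=0}^M\binom{a+b+M-k}{a+b}\binom ak\binom bk .$$

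Applying it to both terms of (1.2),

$$D(N,K,M)=\sum_{k=0}^M\binom{N+M-k}{N}\left[\binom{N-K}{k}\binom Kk-\binom{N-K+1}{k}\binom{K-1}{k}\right] .$$

The bracket vanishes for $k=0$ and for $k>K$. For $1\le k\le K$ it equals $D(N-2k,K-k,k)$, again by (1.2). So $D$ also satisfies (2.5), and $W=D$. This completes the proof.\*

As an illustration, take $N=6$ and $M=K=3$. The $20^2-35\cdot10=50$ singlets divide into 28 of content $(3,0,0)$, 21 of content $(2,1,0)$, and one of content $(1,1,1)$.

We can now read off the statistics. By (1.6) and (2.2), the skyrmions of size $j$ transform and are counted as $M_j$ bosons in a shell of angular momentum $d_j/2$. Using (1.1), the shell sizes and the total spin are

$$d_j=2S_0-\sum_s g_{jJ_s},\qquad S=S_0-\sum_s\sigma_{J_s} , \qquad (2.6)$$

with $g$ as in (2). At fixed flux, each skyrmion of size $j'$ removes $g_{jj'}$ of the states available to one of size $j$. This is Haldane's definition of the exclusion parameter. In particular $g_{JJ}=2\sigma_J$ holds as an equality of real numbers.

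The same numbers measure Berry flux. Project $|\mathbf w,\mathbf J\rangle$ onto $Z_{\mathbf J}$ and divide by the prefactor in (2.2). The overlaps of the resulting vector with $Z_{\mathbf J}$ are exactly the polynomials $\chi$. The vector is therefore polynomial in $\mathbf w$, and it never vanishes, since $\chi=1$ occurs.

With the other centers fixed, its degree in $w_r$ is exactly $d_{J_r}$. To see this, take $\chi=\prod_s(w_s-c)^{d_{J_s}}$ with $c$ generic. The total Berry flux for $w_r$ ranging over the sphere thus has magnitude $2\pi d_{J_r}$. By (2.6), every other skyrmion reduces that flux by exactly $2\pi g_{J_rJ_s}$.

At $\nu=1$ one may multiply (2.2) by $\Delta(w)$ and regard the skyrmions as fermions. Their angular momenta become $N_\phi/2-J_r$, and their least relative angular momentum is $2\min(J_r,J_s)+1$. This is the rule of [5,6], now proved in the hard-core band for any number of skyrmions. Particle-hole symmetry extends it to electron-like skyrmions at this filling.

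Two qualifications are needed. First, the content classifies states, but a generic perturbation need not conserve it. Second, hard-core skyrmions have long tails, which make the phase for an individual braid ambiguous [3]. We have determined the total Berry flux, and make no claim about how it is distributed over the sphere.

## 3. Condensates and the Hierarchy

Suppose that $M\ge2$ skyrmions all have size $J$. This is the lowest content with $K=JM$, so $Z_{\mathbf J}$ consists of the states in which every other amplitude vanishes.

The hierarchy construction asks for the Laughlin amplitude $\psi_{\mathbf J}=\Delta(w)^{2p}$. By (1.6) this is rotationally invariant when

$$N=2p(M-1)+2J , \qquad (3.1)$$

and by (2.2) it is then allowed if and only if $p\ge J$. For $\nu=1/m$ the filling of the daughter state tends to $2p/(2pm+1)$.

The state can be written down. We need some classical facts about the resultant and discriminant of binary forms of degree $M$ [13].

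- $\mathrm{Res}(P,Q)$ is irreducible, has degree $M$ in each argument, and vanishes exactly when $P$ and $Q$ have a common root on the sphere.
- It is the determinant of Sylvester's map $(A,A')\mapsto AP+A'Q$, on forms $A,A'$ of degree $M-1$. For monic $P$ it equals $\prod_rQ(w_r)$.
- $\mathrm{Disc}(P)$ has degree $2M-2$, and equals $\Delta(w)^2$ for monic $P$. It is a nonzero constant times the resultant of the two partial derivatives of $P$.

On the family (1.4) we have $\mathrm{Res}=\pm\Delta(w)^2\prod_r\lambda_r$. Consider, then,

$$F=\mathrm{Res}(P,Q)^J\;\mathrm{Disc}(P)^{p-J} . \qquad (3.2)$$

This has degree $N$ in all, has degree $JM$ in $Q$, and is unchanged by $Q\to Q+tP$. It therefore defines a nonzero state of $Z_K$. Its only amplitude is $\pm\Delta(w)^{2p}$, so it is the required condensate. Its quantum numbers are exactly

$$L=0,\qquad S=(p-J)(M-1) . \qquad (3.3)$$

At $p=J$ we have $d_J=0$, so $Z_{\mathbf J}$ contains just this one state, and it is a singlet. Thus the relation $J=p$ of [2] says that the skyrmions are packed as closely as their own exclusion rule permits.

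The hierarchy integral of [2] may be formed from our states as

$$\int\prod_r\frac{d^2w_r}{(1+|w_r|^2)^{N-2p+2}}\;\overline{\Delta(w)}^{\,2p}\,|\mathbf w,\mathbf J\rangle .$$

Its overlap with the singlet (3.2) is, up to sign, the integral of a positive function. It is therefore a nonzero multiple of that singlet, plus a vector in $U^+_{\mathbf J}$.

For explicit electron wave functions, we now choose the inner product on $Z$ to be that of the bosonic factor $B$. This leaves (3.3) intact, and changes the singlet only by normalization and a vector in $U^+_{\mathbf J}$.

Let $b^\dagger_{j\uparrow}$ and $b^\dagger_{j\downarrow}$ create the orbital $\binom Mjz^j$. Since $\|z^j\|^2\propto1/\binom Mj$, the overlap of this orbital with a polynomial is proportional to its $j$th coefficient, with a constant independent of $j$. Put $\hat P=\sum_jb^\dagger_{j\uparrow}z^j$ and $\hat Q=\sum_jb^\dagger_{j\downarrow}z^j$. The condensate is then

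$$\Psi=\Psi_0\times\mathrm{Res}(\hat P,\hat Q)^J\,\mathrm{Disc}(\hat P)^{p-J}\,|0\rangle . \qquad (3.4)$$

For $p=1$ both members of this family are Jain states. Jain's reverse-flux boson wave function is $B=\mathcal P_{\rm LLL}[\,\overline{\det\varphi_a(k)}\;\Delta\,]$, where the $\varphi_a$ are $N$ spinor orbitals at flux $N-1-M$ [14,15].

The projection can be dropped when computing (1.3). What remains is the overlap of two Slater determinants, one being $\Delta$, which fills the lowest level at flux $N-1$. Hence $F$ is a nonzero constant times the determinant of the linear map

$$\varphi\;\longmapsto\;\mathcal P_{\rm LLL}\,(\varphi_\uparrow P+\varphi_\downarrow Q) . \qquad (3.5)$$

In Jain's singlet, $N=2M$, and $\varphi_\uparrow,\varphi_\downarrow$ range over forms of degree $M-1$. Then (3.5) is Sylvester's map, and $F\propto\mathrm{Res}(P,Q)$.

In his polarized state, $N=2M-2$ with $M\ge3$, and $\varphi_\uparrow$ ranges over two Landau levels. In spinor coordinates, $z=\alpha/\beta$, these consist of the functions $\bar\alpha A+\bar\beta A'$, with $A,A'$ forms of degree $M-2$. Projection replaces $\bar\alpha,\bar\beta$ by $\partial_\alpha,\partial_\beta$, up to a common factor. Euler's relation $MP=\alpha\,\partial_\alpha P+\beta\,\partial_\beta P$ gives

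$$\partial_\alpha(AP)+\partial_\beta(A'P)=\Big(A+\frac{\alpha E}M\Big)\partial_\alpha P+\Big(A'+\frac{\beta E}M\Big)\partial_\beta P,\qquad E=\partial_\alpha A+\partial_\beta A' .$$

The substitution in parentheses does not depend on $P$. It is invertible, since on its kernel $E=-(M-1)E/M$, which forces $E=A=A'=0$. So $F\propto\mathrm{Res}(\partial_\alpha P,\partial_\beta P)\propto\mathrm{Disc}(P)$.

Taking $\Psi_0=\Delta$, we conclude that the two competing Jain states at $\nu=2/3$, with the hard-core projection of [14], are exactly the condensates with $J=1$ and $J=0$.†

For two-component bosons, $\Psi_0=1$, the singlets occur at filling $2p$ and have a parent Hamiltonian. Let $n_\Omega$ count the particles of either spin in the coherent-state orbital centered at the point $\Omega$. Let $\Pi(n_\Omega<p)$ be the corresponding spectral projector, and set

$$H_p=\int d\Omega\;\Pi(n_\Omega<p) . \qquad (3.6)$$

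*The zero modes of $H_p$ are exactly the states whose $F$ is divisible by $\mathrm{Res}^p$.*

The integrand is positive and continuous in $\Omega$, so a zero mode must be annihilated by every term. At $z=0$ the coherent orbital is the constant function, and $n_\Omega$ counts the degree of $F$ in $P(0)$ and $Q(0)$. That term therefore annihilates the state exactly when $F$ vanishes to order at least $p$ on the subspace $P(0)=Q(0)=0$.

Rotations of this subspace sweep out the hypersurface $\mathrm{Res}=0$. Multiples of $\mathrm{Res}^p$ vanish on it to the required order. Conversely, write a nonzero $F$ as $\mathrm{Res}^qF'$, with $F'$ not divisible by $\mathrm{Res}$. Since $\mathrm{Res}$ is irreducible, the hypersurface has a smooth point at which $F'\ne0$. There $F$ vanishes to order exactly $q$, so a zero mode has $q\ge p$.

It follows that $H_p$ has no zero mode for $N<2pM$, and exactly one, the singlet condensate, for $N=2pM$. For $p=1$ this is the projected Jain wave function [15] of the bosonic integer quantum Hall state [18]. Each term of (3.6) involves a single localized orbital, but contains interactions of all orders. In this respect it differs from the few-body Hamiltonians sought for projected Jain states in [19].

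We have not shown that $H_p$ has a gap in the thermodynamic limit. Nor do our methods decide which $J$ the Coulomb interaction selects, or treat electron-like skyrmions at fractional filling, which would be needed to reach $\nu=2/5$ from $\nu=1/3$.

---

\* The $d_j$ are the vacancy numbers of Bethe's strings in a Heisenberg chain of $N$ sites [9]. The numerical identity $W=D$ is a special case of a formula of Kirillov [10]; we have included a direct proof. The method of ordering partitions and bounding each piece by its zeros goes back to Feigin and Stoyanovsky [11], and a related filtration of functions on monopole moduli spaces appears in [12].

† Polarized Jain states have been put in hierarchical form by conformal field theory [16]. Invariants of binary forms have been used for spinless quantum Hall states in [17].
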